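\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Mb}{\overline M}
\newcommand{\Mt}{\widetilde M}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Universal relations on stable map spaces via multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Musta\c{t}\u{a}--Musta\c{t}\u{a} presentation of the extended cohomology ring of $\Mb_{0,m+1}(\PP^n,d)$ over that of $\Mb_{0,m}(\PP^n,d)$. The relations come from counting degrees on a tree, and polynomial division shows that there are no others.
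\end{abstract}
\maketitle

\section*{Introduction}

The cohomology of a space of genus zero stable maps can be studied one marked point at a time, through the universal curve
$$f:\Mb_{0,m+1}(\PP^n,d)\to\Mb_{0,m}(\PP^n,d).$$
The model is Keel's computation for stable curves (\cite{keel}). For maps, the boundary divisors cross themselves, and it is convenient to enlarge the cohomology to the extended ring $B^*$ of \cite{mm1}, \cite{mm2}. In \cite{mm}, Anca and Andrei Musta\c{t}\u{a} found generators and relations for the extension of rings $B^*$ defined by $f$. Their main result, Theorem 3.3 there, treats $m=0$, and their Theorem 3.4 treats $m\geq1$.

Their proof factors $f$ by means of spaces of weighted stable maps, and applies an extension of Keel's blow-up formula at each step. The last step depends on the parity of $d$. The principal quadratic relation is verified by induction on $d$, using the full presentation of $B^*(\Mb_{0,1}(\PP^n,d))$ from \cite{mm1}. We know of no other proof.

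In this paper we prove both theorems, for all $n$ and $d$, in cohomology and in Chow rings (Theorems \ref{main} and \ref{pointed} below). We use no intermediate spaces, no blow-ups, no induction on $d$ and no previously known presentation, and the parity of $d$ plays no role. The dual tree of each fiber of $f$ has a distinguished root, and the relations follow from the degrees of the generators on this rooted tree. Their completeness, and the coefficients in the principal relation, both come from formula \eqref{key}, which integrates a class over one side of a node. The statements in \cite{mm}, which we quote from the 2006 arXiv text, contain a few misprints. These are corrected here and listed in Remarks \ref{print0} and \ref{print1}.

The tools have the following sources. The interpretation of $B^*$ as the Chow ring of a non-separated \'etale cover, parametrizing maps with marked components, is due to the same two authors (\cite{mm3}). We include a short proof of the version we need. De Jong and Starr (\cite{djs}) used multidegrees to obtain divisor relations on families of rational curves, and the rank two bundle in Lemma \ref{square} is a twisted form of their bundle $E_\pi$. Generation by divisors is known from \cite{mm1}, \cite{mm2}, and the equality of Chow groups and cohomology for $\Mb_{0,m}(\PP^n,d)$ from \cite{oprea}. We reprove both by stratifying by dual trees, a method used for curves in \cite{bs}, \cite{newman}, together with the diagonal argument of \cite{es}, \cite{totaro}, \cite{cl}.

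We work over $\CC$, with rational coefficients. Chow groups of Deligne--Mumford stacks of finite type, separated or not, are cycles modulo rational equivalence. We use their standard properties (\cite{vistoli}, \cite{kresch}), including excision and invariance under affine bundles.

\section{The forgetful map for labelled stable maps}

\subsection{Labellings}
Let $n\geq1$, and let $d\geq 1$ if $m<3$. Write $\Mb_m=\Mb_{0,m}(\PP^n,d)$. We recall from \cite{fp}, \cite{bm} that this stack is smooth, proper and irreducible, as are the fiber products which parametrize its boundary strata. Its universal curve is $\Mb_{m+1}$. The nodes of a stable map are smoothed independently: near the $i$-th node the universal curve has equation $xy=s_i$, where the $s_i$ are part of a system of local coordinates on $\Mb_m$.

\begin{definition}
A \emph{labelling} of a stable map distributes the numbers $1,\dots,d$ among the irreducible components of its domain, so that a component of degree $e$ receives $e$ of them.
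\end{definition}

Consider the smooth morphism to $\Mb_m$ which parametrizes $d$-tuples of smooth points of the domain, with $e$ of them on each component of degree $e$. The connected components of a geometric fiber are the labellings. For any smooth morphism of finite type, the connected components of the fibers form an \'etale algebraic space of finite type over the base, compatibly with base change (\cite[(6.8)]{lmb}, \cite[\S2]{romagny}). Thus labelled stable maps form a smooth stack $\Mt_m$, \'etale over $\Mb_m$, on which the labelling is given \'etale locally by $d$ sections.

Forgetting a marked point contracts only components of degree zero. Hence
$$f:\cC:=\Mt_{m+1}\longrightarrow S:=\Mt_m$$
is the universal curve over $S$. We often omit $f^*$ from formulas.

Let $\Lambda=\{1,\dots,d\}\sqcup\{p_1,\dots,p_m\}$, and let $\bar h$ denote the complement of $h\subset\Lambda$. Call $h$ a \emph{side} if neither $h$ nor $\bar h$ is empty or a single marked point. A node cuts a labelled curve into two halves, which carry sets $h$ and $\bar h$. We call $\{h,\bar h\}$ its \emph{type}. By stability, $h$ is a side and distinct nodes have distinct types. The type is constant along the local branch $s_i=0$. So the maps with a node of type $\{h,\bar h\}$ form a smooth irreducible divisor $i_h:S_h\hookrightarrow S$, and these divisors meet transversally.

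\begin{notation}
Let $\delta_h=\delta_{\bar h}=[S_h]$; this class is $D_{h\bar h}$ in \cite{mm}. Let $f_h:D_h\to S_h$ be the family of the halves which do \emph{not} carry $h$. The divisors $D_h,D_{\bar h}\subset\cC$ meet transversally along the locus of nodes $Z_h\cong S_h$. Let $\psi_h\in A^1(S_h)$ be the cotangent class at the node of the half which carries $h$. Put
$$F_h=i_{h*}\psi_h,\qquad \psi=c_1(\omega_f),\qquad \kappa(H^a)=f_*H^a,$$
where $H\in A^1(\cC)$ is the pullback of the hyperplane class.
\end{notation}

The local equation $xy=s$ and the residue of $\omega_f$ at the node give
\begin{equation}\label{node}
D_h+D_{\bar h}=\delta_h,\qquad D_h|_{Z_h}=-\psi_h,\qquad \psi|_{Z_h}=0.
\end{equation}
In particular $\delta_h|_{S_h}=-\psi_h-\psi_{\bar h}$, and so $\delta_h^2=-F_h-F_{\bar h}$.

\subsection{Multidegrees}
The \emph{multidegree} of a divisor class $L$ on a nodal curve is the formal sum $\sum_v(\deg L|_v)\,v$ over the vertices of the dual tree.

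\begin{lemma}\label{descent}
On a family of nodal curves of genus zero, a vector bundle which is trivial on each component of each geometric fiber is a pullback from the base. In particular, so is a divisor class all of whose multidegrees vanish.
\end{lemma}

\begin{proof}
The dual graph of a fiber $C$ is a tree, so the bundle is trivial on $C$. As $H^1(C,\cO_C)=0$, cohomology and base change identifies the bundle with the pullback of its direct image.
\end{proof}

\begin{notation}
Fix a set $I$ of sides which contains exactly one member of each pair $\{h,\bar h\}$, and no two of whose members are disjoint. For $m=0$, the choice in \cite{mm} consists of the sides with $|h|>d/2$ and one member of each pair with $|h|=d/2$. For $m\geq1$ we take the sides containing $p_1$. Write $k\prec h$ if $k,h\in I$ and $k\subsetneq h$. For $h\in I$, put
$$\psi'=\psi-\sum_{k\in I}D_k,\qquad \psi(h)=\psi'+\sum_{k\prec h}D_k,\qquad D(\bar h)=\sum_{k\prec h}(\delta_k-D_k).$$
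In the dual tree of a fiber of $f$, we name each edge by the member $h\in I$ of its type, and orient it towards the half carrying $h$. Its head is $h^+$ and its tail is $h^-$. Thus the component $h^-$ lies in $D_h$.
\end{notation}

\begin{lemma}\label{tree}
The following hold in every geometric fiber of $f$.
\begin{enumerate}
\item[(a)] All edges point towards one vertex $o$. If $h$ is an edge, then the edges $k\prec h$ form the path from $h^+$ to $o$.
\item[(b)] Let $h,k\in I$. Then $D_h\cap D_{\bar k}=\emptyset$ if $k\prec h$, and $D_h\cap D_k=\emptyset$ if neither of $h,k$ contains the other.
\item[(c)] For $h\in I$, the multidegree of $D_h$ is $h^+-h^-$ if $h$ is an edge, and zero otherwise. The multidegree of $\psi'$ is $-2o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two edges leaving the same vertex would be disjoint members of $I$. A tree has one more vertex than it has edges, so every vertex except one, $o$, is the tail of exactly one edge. Following the arrows always leads to $o$.

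With $o$ as root, the fiber of $D_h$ is the branch hanging from the edge $h$, and it carries the nonempty set $\bar h$. Two branches are either nested or disjoint. So the branch of $h$ lies strictly inside that of $k$ exactly when $\bar h\subsetneq\bar k$, that is, when $k\prec h$. This proves (a) and (b).

The divisor $D_h$ meets the opposite half transversally in one point of $h^+$. Likewise $D_{\bar h}$ meets its opposite half in one point of $h^-$. Since $D_h+D_{\bar h}$ is a pullback, $D_h$ has multidegree $h^+-h^-$. The multidegree of $\psi$ is $\sum_h(h^++h^-)-2\sum_vv$, where $h$ runs over the edges. So that of $\psi'$ is $2\sum_hh^--2\sum_vv=-2o$.
\end{proof}

\begin{corollary}\label{divisors}
If $L\in A^1(\cC)$ has degree $\ell$ on the fibers of $f$, and degree $\ell_h$ on those of $f_h$, then
$$L+\frac{\ell}{2}\,\psi'+\sum_{h\in I}\ell_hD_h\ \in\ f^*A^1(S).$$
\end{corollary}

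\begin{proof}
By Lemma \ref{tree}(c), this class has degree zero on each fiber and on each branch. Hence it has degree zero on each component, and Lemma \ref{descent} applies.
\end{proof}

\section{The extended rings and their generators}

Let $P$ be a set of types which occur together on some labelled stable map. It is the edge set of a tree $T_P$, with $\Lambda$ distributed among the vertices. Let $\Mb_P$ be the corresponding boundary stratum: the fiber product over $\PP^n$, along the edges, of the stable map spaces attached to the vertices. Let $M^\circ_P\subset\Mb_P$ be the open part with no further nodes, and let $N_P$ be the normal bundle of $\Mb_P\to\Mb_m$.

For $P\subset Q$ there is a finite gluing map $\phi:\Mb_Q\to\Mb_P$. A permutation $g$ of $\{1,\dots,d\}$ gives an isomorphism $g:\Mb_P\to\Mb_{gP}$. Let $G_P$ be the group of permutations preserving the set of labels at each vertex of $T_P$.

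\begin{definition}[\cite{mm1}, \cite{mm}]
The extended Chow ring $B^*(\Mb_m)$ is the quotient of $\bigoplus_PA^{*-|P|}(\Mb_P)$ by the relations
\begin{equation}\label{equiv}
\phi_*\alpha=\sum_{g\in G_P/G_Q}g_*\alpha\qquad(P\subset Q,\ \alpha\in A^*(\Mb_Q)).
\end{equation}
The product of $\alpha\in A^*(\Mb_P)$ and $\beta\in A^*(\Mb_Q)$ is the product of the pullbacks of $\alpha$, $\beta$ and $c_{top}(N_{P\cap Q})$ to $\Mb_{P\cup Q}$, or zero if there is no such stratum. The ring $B^*(\Mb_P)$ is defined in the same way from the indices containing $P$. The extended cohomology rings are obtained by using cohomology in place of $A^*$.
\end{definition}

Let $\Mt_P\subset\Mt_m$ be the intersection of the divisors $S_h$ with types in $P$.

\begin{proposition}[cf.\ \cite{mm3}]\label{compare}
The extended Chow ring $B^*(\Mb_P)$ is isomorphic to $A^*(\Mt_P)$, compatibly with restriction to strata and with $f^*$. In particular, $B^*(\Mb_m)\cong A^*(\Mt_m)$.
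\end{proposition}

\begin{proof}
We treat $\Mb_m$; for a stratum, restrict the indices throughout. The natural map $e_P:\Mt_P\to\Mb_P$ is \'etale, since locally both stacks are the same intersection of boundary branches. It is an isomorphism over $M_P^\circ$, where $P$ dictates the labelling. Thus the $M_P^\circ$ stratify $\Mt_m$. For a cycle $\alpha$ on $\Mb_P$, let $\theta(\alpha)$ be $e_P^*\alpha$, regarded as a cycle on $\Mt_m$.

For $P\subset Q$, a point of $\Mt_P\times_{\Mb_P}\Mb_Q$ is a point of $\Mb_Q$ with a labelling that agrees with $P$. The resulting distribution of labels among the vertices of $T_Q$ is locally constant, and the possible distributions are indexed by $G_P/G_Q$. So this fiber product is $\bigsqcup_{g\in G_P/G_Q}\Mt_{gQ}$, and $\theta$ respects \eqref{equiv} at the level of cycles.

Let $\mathcal Z$ be the sum of the cycle groups of the $\Mb_P$, modulo \eqref{equiv}. An integral closed substack of $\Mb_P$ is the finite image of one in some $\Mb_Q$ which meets $M_Q^\circ$. So $\mathcal Z$ is spanned by the closures of the integral closed substacks of all the $M_Q^\circ$. The map $\theta$ takes this spanning family bijectively to the natural basis of the cycle group of $\Mt_m$. Hence it identifies $\mathcal Z$ with that group.

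Moreover, each integral closed substack of $\Mt_m$ has the same function field as the corresponding substack of $\Mb_Q$, and taking the divisor of a function commutes with \'etale pullback. Thus rational equivalences correspond, and $\theta$ is an isomorphism on classes.

Since the $S_h$ are transversal, the product on $B^*$ and the restrictions to strata are the excess intersection formulas for the $\Mt_P$. The map $f^*$ on $B^*$ is flat pullback to the pieces of the universal curve over each $\Mb_P$, and this commutes with $\theta$.
\end{proof}

\begin{proposition}\label{generation}
{\rm(a)} For $m\geq1$, the ring $A^*(\Mt_m)$ is generated by divisor classes.

{\rm(b)} For all $m$ and $P$, the cycle map $A^*(\Mb_P)\to H^*(\Mb_P)$ is bijective.
\end{proposition}

\begin{proof}
Let $m\geq1$. For a map $\varphi$ in $M_P^\circ$, choose a vector in $\CC^{n+1}$ representing $\varphi(p_1)$. On each component $v$, choose also a coordinate $z_v$ with its pole at the special point nearest to $p_1$. These choices form a torsor $X\to M_P^\circ$ under $\mathbb G_m\times\prod_v\mathrm{Aff}(\mathbb A^1)$.

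On a component of degree $d_v$, the map is then a vector of polynomials in $z_v$ of degree at most $d_v$. We normalize it so that the coefficient of $z_v^{d_v}$ is the chosen vector if $p_1\in v$, and otherwise is the value at the node of the vector of polynomials on the preceding component. The chosen vector, the lower coefficients and the coordinates of the remaining special points are subject only to open conditions. So $X$ is open in an affine space.

Let $\lambda_v$ be the cotangent class at the pole of $z_v$, and let $H_1$ be the hyperplane class at $p_1$. Then $X$ is an affine bundle over the torus bundle associated to these classes. For any Deligne--Mumford stack $Y$ of finite type, $A_*(X\times Y)$ is therefore the quotient of $A_*(M_P^\circ\times Y)$ by the multiples of $H_1$ and the $\lambda_v$. Also, $A_*(Y)\to A_*(X\times Y)$ is onto. Induction on codimension gives
\begin{equation}\label{open}
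A_*(M_P^\circ\times Y)=\mathbb Q[H_1,\{\lambda_v\}]\cdot\big([M_P^\circ]\times A_*(Y)\big).
\end{equation}

(a) Suppose that $u$ precedes $v$ across a node of type $\{h,\bar h\}$. The cotangent classes at two disjoint sections of a $\PP^1$-bundle are opposite, so $\lambda_v=\lambda_u-\delta_h$ on $M_P^\circ$ by \eqref{node}. Starting from $p_1$, we see that each $\lambda_v$ is restricted from $\Mt_m$. By excision and \eqref{open} with $Y$ a point, $A^*(\Mt_m)$ is spanned by monomials in divisor classes times the classes $[\Mt_P]$. The latter are products of the $\delta_h$.

(b) We claim that $A_*(\Mb_P)\otimes A_*(Y)\to A_*(\Mb_P\times Y)$ is onto. For $m\geq1$ this follows from \eqref{open} by excision and descending induction on $P$, since the $\Mb_Q$ with $Q\supsetneq P$ cover $\Mb_P\setminus M_P^\circ$. For $m=0$ it follows because $\Mb_P$ is the image of a one-pointed stratum under a proper map. Taking $Y=\Mb_P$, we can write the class of the diagonal as $\sum a_i\times b_i$, with $a_i,b_i\in A^*(\Mb_P)$. Every class $z$, in either theory, then equals $\sum(\int za_i)\,b_i$. This gives both surjectivity and injectivity.
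\end{proof}

By (b), the extended cohomology and Chow rings coincide. From now on we identify both with the Chow rings of Proposition \ref{compare}.

\section{The relations and their completeness}

\begin{lemma}\label{square}
There is a class $q\in A^2(S)$ such that $\psi'^2=f^*q$.
\end{lemma}

\begin{proof}
The line bundle $K=\omega_f(-\sum_{h\in I}D_h)$ has class $\psi'$. On a fiber $C$ it has multidegree $-2o$, so $h^0(C,K)=0$ and $h^1(C,K)=1$. The map of line bundles $R^1f_*K\to R^1f_*\omega_f=\cO_S$ is dual, on each fiber, to the canonical section of $\cO(\sum_{h\in I} D_h)$. This section is nonzero on $o$, so the map is an isomorphism. Hence $H^1(\cC,K)=H^0(S,\cO_S)$, and the element $1$ defines an extension
$$0\to K\to V\to\cO_\cC\to0$$
which splits on no fiber. It does not split on $o$ either, because $H^1(C,K)\to H^1(o,K)$ is a surjection of one-dimensional spaces. So $V$ is $\cO(-1)^{\oplus2}$ on $o$, and it is trivial on the other components. By Lemma \ref{descent}, $V\otimes V^\vee$ is a pullback. Its second Chern class is $-\psi'^2$.
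\end{proof}

\begin{notation}
Let $R$ be the polynomial ring over $A^*(S)$ in the variables $\psi'$ and $D_h$, $h\in I$. For $h\in I$, let $R_h$ be the subalgebra generated by $\psi'$ and the $D_k$ with $k\neq h$ and $|k|\leq|h|$. Define a map of $A^*(S)$-algebras $\rho_h:R_h\to A^*(S_h)$ by
$$\rho_h(\psi')=\psi_h-\sum_{k\prec h}\delta_k,\qquad
\rho_h(D_k)=\begin{cases}\delta_k&\text{if }k\prec h,\\0&\text{otherwise.}\end{cases}$$
Note that $\rho_h(\psi(h))=\psi_h$ and $\rho_h(D(\bar h))=0$. The target $A^*(S_h)$ is the ring $B^*(\Mb_{h\bar h})$ of \cite{mm}.
\end{notation}

\begin{lemma}\label{halves}
Let $h\in I$.
\begin{enumerate}
\item[(a)] Each $u\in R_h$ restricts on $D_h$ to $f_h^*\rho_h(u)$.
\item[(b)] The class $2D_h+\psi(h)-D(\bar h)$ restricts on $D_{\bar h}$ to $-f_{\bar h}^*\psi_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=D_k$, part (a) is Lemma \ref{tree}(b). That lemma also shows that $Z_h$ misses $D_k$, $k\in I$, unless $k\subseteq h$. With \eqref{node}, this gives $\psi'|_{Z_h}=\rho_h(\psi')$. Now $\psi'$ has multidegree zero on the fibers of $f_h$. So it is a pullback on $D_h$, and is determined by its restriction to the section $Z_h$. This proves (a).

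On a fiber of $f_{\bar h}$, the class in (b) has multidegree
$$2h^+-2o+2\sum_{k}(k^+-k^-),$$
where $k$ runs along the path from $h^+$ to $o$. This telescopes to zero. So the class is a pullback on $D_{\bar h}$, and its restriction to $Z_h$ is $-2\psi_h+\psi_h$.
\end{proof}

Since $D_h$ has degree $-1$ on the fibers of $f_h$, part (a) gives
\begin{equation}\label{key}
f_{h*}\big((u+vD_h)|_{D_h}\big)=-\rho_h(v)\qquad\text{for }u,v\in R_h.
\end{equation}

\begin{lemma}\label{division}
The map $R\to A^*(\cC)$ is onto. Suppose that its kernel contains
\begin{enumerate}
\item[(i)] a monic quadratic polynomial in $\psi'$ over $A^*(S)$;
\item[(ii)] for each $h\in I$, a monic quadratic polynomial in $D_h$ over the ring $A^*(S)[\psi',\{D_k\}_{k\prec h}]$.
\end{enumerate}
Then the kernel is generated by these polynomials and the sets $D_h\ker\rho_h$, $h\in I$.
\end{lemma}

\begin{proof}
Surjectivity follows from Proposition \ref{generation}(a), applied to $\cC=\Mt_{m+1}$, and Corollary \ref{divisors}. Let $J$ be the ideal with the stated generators. It lies in the kernel by Lemma \ref{halves}(a).

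Order $I$ totally, by nondecreasing cardinality. Let $w$ be in the kernel, and let $D_h$ be the last variable occurring in it. Division by (ii) gives $w\equiv u+vD_h$ modulo $J$, where $u$ and $v$ involve only $\psi'$ and earlier variables. By \eqref{key}, $\rho_h(v)=0$, so $w\equiv u$.

Repeating this, and then dividing by (i), we reach $w\equiv a+b\psi'$ with $a,b\in A^*(S)$. As $f_*\psi'=-2$, applying $f_*$ gives $b=0$. Multiplying by $\psi'$ and applying $f_*$ then gives $a=0$.
\end{proof}

It remains to write down the quadratic polynomials. For $m=0$, put $x_h=|h|/d$.

\begin{theorem}\label{main}
In both cohomology and Chow rings, $B^*(\Mb_{0,1}(\PP^n,d))$ is the quotient of the polynomial ring $B^*(\Mb_{0,0}(\PP^n,d))[\psi',\{D_h\}_{h\in I}]$ by the ideal with the following generators:
\begin{enumerate}
\item $\displaystyle\psi'^2-\sum_{h\notin I}(3x_h^2-2x_h^3)(F_h-F_{\bar h})-3\sideset{}{'}\sum_{h\cap k=\emptyset}x_h^2x_k^2\,\delta_h\delta_k+\frac3{d^4}\kappa(H^2)^2-\frac4{d^3}\kappa(H^3)$;
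\item $D_h^2-D_h\big(\delta_h-\psi(h)\big)-\frac12\big[\delta_h\big(\psi(h)-D(\bar h)\big)+F_h\big]$, for $h\in I$;
\item $D_h\ker\rho_h$, for $h\in I$.
\end{enumerate}
The primed sum runs over ordered pairs of disjoint sides, with only one of $(h,\bar h)$ and $(\bar h,h)$ included.
\end{theorem}

\begin{proof}
By Lemma \ref{division}, it is enough to show that (1) and (2) vanish in $A^*(\cC)$.

\smallskip\noindent\textbf{Part I: relation (2).}
The preimage of $S_h$ is $D_h+D_{\bar h}$. So $f^*F_h$ is the sum of the pushforwards of $f_h^*\psi_h$ and $f_{\bar h}^*\psi_h$. By Lemma \ref{halves},
$$F_h=D_h\big(\psi(h)+D(\bar h)\big)-D_{\bar h}\big(2D_h+\psi(h)-D(\bar h)\big).$$
Substituting $D_{\bar h}=\delta_h-D_h$ gives (2).

\smallskip\noindent\textbf{Part II: relation (1).}
We compute the class $q$ of Lemma \ref{square}. In the sums below, $h$ and $k$ belong to $I$. Put
$$y_h=x_{\bar h}=1-x_h,\qquad E=\sum_h y_hD_h,\qquad \eta=-\tfrac12\psi'-E.$$
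By Corollary \ref{divisors}, $H/d=\eta+\beta$ for some $\beta\in A^1(S)$. Since $f_*\eta=1$,
$$\frac{\kappa(H^2)}{d^2}=f_*\eta^2+2\beta,\qquad \frac{\kappa(H^3)}{d^3}=f_*\eta^3+3\beta f_*\eta^2+3\beta^2.$$
Eliminating $\beta$, we get
\begin{equation}\label{disc}
\Delta:=\frac4{d^3}\kappa(H^3)-\frac3{d^4}\kappa(H^2)^2=4f_*\eta^3-3(f_*\eta^2)^2.
\end{equation}

Lemma \ref{square} gives $f_*\psi'^2=0$ and $f_*\psi'^3=-2q$. Every other monomial in $\eta^2$ or $\eta^3$ has the form $uD_h^a$, with $u\in R_h$ and $1\leq a\leq3$. By \eqref{key},
$$f_*(uD_h)=0,\qquad f_*(uD_h^2)=-i_{h*}\rho_h(u).$$
By \eqref{node}, $D_h^3=\delta_hD_h^2-D_h[Z_h]$, and so $f_*D_h^3=F_h-\delta_h^2$. Therefore
\begin{align*}
f_*\eta^2&=-\sum_hy_h^2\delta_h,\qquad\quad 4f_*\eta^3=q-6f_*(\psi'E^2)-4f_*E^3,\\
f_*(\psi'E^2)&=-\sum_hy_h^2F_h+\sum_{k\prec h}y_h^2\,\delta_h\delta_k,\\
f_*E^3&=\sum_hy_h^3(F_h-\delta_h^2)-3\sum_{k\prec h}y_h^2y_k\,\delta_h\delta_k.
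\end{align*}
Insert these in \eqref{disc}, and use $2F_h=F_h-F_{\bar h}-\delta_h^2$. Two branches of a rooted tree are nested or disjoint, so $\delta_h\delta_k=0$ unless $\bar h$ and $\bar k$ are nested or disjoint. We obtain
\begin{align*}
\Delta=q&+\sum_h(3y_h^2-2y_h^3)(F_h-F_{\bar h})-3\sum_hy_h^2(1-y_h)^2\delta_h^2\\
&-6\sum_{k\prec h}y_h^2(1-y_k)^2\delta_h\delta_k-3\sum_{\bar h\cap\bar k=\emptyset}y_h^2y_k^2\,\delta_h\delta_k,
\end{align*}
where the last sum is over ordered pairs. The last three sums are the parts of the primed sum indexed, respectively, by the pairs $(\bar h,h)$, by the pairs $(\bar h,k)$ and $(k,\bar h)$ with $k\prec h$, and by the pairs $(\bar h,\bar k)$. There are no other pairs, because two members of $I$ are never disjoint. As $\psi'^2=q$, this is (1).
\end{proof}

\begin{remark}\label{print0}
Theorem \ref{main} is \cite[Theorem 3.3]{mm}, with the inclusions there read as strict, the variable $D_h$ omitted from the source of $\rho_h$, and two misprints corrected.

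First, the note following that theorem counts each $\delta_h^2$ twice in (1). It must be counted once, as it is in the example at the end of \cite{mm}; see Example \ref{conics}.

Second, the image of $\psi'$ in (3) is printed as $\psi_h+\sum_{k\prec h}\delta_k$. With that sign, $\delta_h(\psi'-\sum_{k\prec h}\delta_k)-F_h$ would lie in the kernel, and \eqref{key} would force $\delta_h\sum_{k\prec h}\delta_k=0$ on $S_h$. This fails for $n\geq2$, $d=5$ and $|h|=4$. There $S_h$ is a $\PP^{n-1}$-bundle over the space of labelled one-pointed quartics, the sum is a nonzero class from the base, and $\delta_h$ is nonzero on the fibers.
\end{remark}

\subsection*{The case $m\geq1$}
Now $I$ consists of the sides containing $p_1$. Let $\sigma\subset\cC$ be the section $p_1$, and let $\psi_1\in A^1(S)$ be its cotangent class.

\begin{theorem}\label{pointed}
In both cohomology and Chow rings, $B^*(\Mb_{0,m+1}(\PP^n,d))$ is the quotient of the polynomial ring $B^*(\Mb_{0,m}(\PP^n,d))[\sigma,\{D_h\}_{h\in I}]$ by the ideal with the following generators, for $h,k\in I$:
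\begin{enumerate}
\item $\sigma^2+\psi_1\sigma$;
\item $(D_h-\delta_h)\big(\psi_1+\sigma-D_h-\sum_{l\prec h}D_l\big)$;
\item $D_h\ker\big(A^*(S)\to A^*(S_h)\big)$; $D_h\sigma$; $D_h(\delta_k-D_k)$ if $k\prec h$; and $D_hD_k$ if neither of $h,k$ contains the other.
\end{enumerate}
\end{theorem}

\begin{proof}
The section $\sigma$ misses every $D_h$ with $h\in I$, so it passes through the root $o$. Its normal bundle has class $-\psi_1$, which gives (1). On a fiber of $f_{\bar h}$, the second factor of (2) has multidegree $o-h^+-(o-h^+)=0$. It also restricts to zero on $\sigma$. By Lemma \ref{descent} it vanishes on $D_{\bar h}=\delta_h-D_h$, which gives (2).

In the same way $\psi'+2\sigma=-\psi_1$, so we may use $\sigma$ as a variable in place of $\psi'$. Lemma \ref{halves}(a), restricted to $Z_h$, gives $\rho_h(\sigma)=0$. Thus $\rho_h$ sends each variable of $R_h$ to $0$ or to some $\delta_k$. It follows that the sets $D_h\ker\rho_h$ generate the same ideal as (3). Lemma \ref{division} finishes the proof.
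\end{proof}

\begin{remark}\label{print1}
This is \cite[Theorem 3.4]{mm}, where $\sigma$, $D_h$ and $\delta_h-D_h$ are written $D_{1,m+1}$, $D_{\bar h\cup\{m+1\}}$ and $D_{\bar h}$. The monomial relations there must be understood to include the last kind of divisor. We have corrected the coefficient of $D_h$ in the second factor of (2) to $-1$. No other value is possible, since $f_*(D_hD_{\bar h})=\delta_h\neq0$.
\end{remark}

\begin{example}\label{conics}
Let $m=0$, $d=2$ and $I=\{\{1\}\}$. There is one boundary class $\delta$, and relation (1) of Theorem \ref{main} reads
$$(\psi-D_1)^2+\tfrac12(F_1-F_2)-\tfrac3{16}\delta^2+\tfrac3{16}\kappa(H^2)^2-\tfrac12\kappa(H^3)=0.$$
This agrees with \cite[Example 3.5]{mm}. For $n=1$ the boundary stratum is $\PP^1$, and both cotangent classes at the node have degree $-2$. So $\delta$ has degree $4$ on it. Hence $\delta^2\neq0$, and the coefficient $\frac3{16}$ cannot be doubled.
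\end{example}

\end{document}
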